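\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pc}{\mathcal P_c(\T)}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ti}{\widetilde}
\newcommand{\Kct}{\widetilde{\mathrm{Kaz}}}

\title[Random digits and large Fourier coefficients]{Random digits and continuous measures with large Fourier coefficients: a short proof of the Badea--Grivaux theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badea and Grivaux disproved a conjecture of Lyons by showing that, for any positive integers $p_1,\dots,p_r$, some continuous probability measure $\mu$ on the circle satisfies
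\[
\inf_{k_1,\dots,k_r\ge0}|\wh\mu(p_1^{k_1}\cdots p_r^{k_r})|>0.
\]
We prove this with an explicit measure and a single estimate. The measure comes from a random number whose $j$-th digit in base $p_i$ is $1$ with probability $\eps/j$, and $0$ otherwise. The same idea gives a short proof of their criterion for rigidity sequences. It also shows that the lower bound $1/2$ is attained on the Furstenberg set $\{2^k3^{k'}\,;\,k,k'\ge0\}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the unit circle, and write $\e(t)=e^{2i\pi t}$ for $t\in\R$. A Borel probability measure $\nu$ on $\T$ has Fourier coefficients $\wh\nu(n)=\int_\T\lambda^n\,d\nu(\lambda)$, $n\in\Z$. It is \emph{continuous} if it has no atom, and $\Pc$ stands for the set of continuous probability measures. Let $\ti\nu$ be the image of $\nu$ under complex conjugation. The Fourier coefficients of $\nu*\ti\nu$ are the nonnegative numbers $|\wh\nu(n)|^2$. If $\nu$ is continuous then so is $\nu*\ti\nu$, because $\nu*\ti\nu(\{\lambda\})=\int_\T\nu(\{\lambda z\})\,d\nu(z)$.

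\subsection*{Lyons' conjecture}
Furstenberg's $\times2$-$\times3$ conjecture predicts that no measure in $\Pc$ other than Lebesgue measure is invariant under both $\lambda\mapsto\lambda^2$ and $\lambda\mapsto\lambda^3$. In 1988, Lyons \cite{L} proposed a stronger statement, Conjecture (C4), in which invariance plays no role. It says that the Fourier coefficients of any $\mu\in\Pc$ tend to $0$ along some sequence taken from any given non-lacunary multiplicative semigroup of integers. The basic example of such a semigroup is the Furstenberg set
\[
F=\{2^k3^{k'}\,;\,k,k'\ge0\}.
\]
Badea and Grivaux \cite{BG} showed that (C4) fails for every finitely generated non-lacunary semigroup. The purpose of this note is to give a direct proof of their theorem.

\subsection*{Modified Kazhdan constants}
The theorem can also be phrased in terms of operators. Following \cite{BG}, set for $Q\subseteq\Z$
\[
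\Kct(Q)=\inf_V\,\inf_{\|x\|=1}\,\sup_{n\in Q}\|V^nx-x\|,
\]
where $V$ ranges over the unitary operators without eigenvalues on separable Hilbert spaces. If $\mu\in\Pc$, we may take for $V$ the multiplication by $\lambda$ on $L^2(\mu)$, and for $x$ the constant function $1$. This gives
\begin{equation}\label{eq:kaz}
\Kct(Q)^2\le2\sup_{n\in Q}\bigl(1-\Re e\,\wh\mu(n)\bigr).
\end{equation}

\section{Main results}

The following statement contains the main theorem of \cite{BG}, which is Theorem 2.1 there. The case $E=F$ is \cite[Th.~2.2]{BG}.

\begin{theorem}[Badea--Grivaux]\label{th:main}
Let $p_1,\dots,p_r$ be positive integers, and let
\[
E=\{p_1^{k_1}\cdots p_r^{k_r}\,;\,k_1,\dots,k_r\ge0\}.
\]
For every $\delta\in(0,1/r)$, there is a measure $\mu\in\Pc$ with nonnegative Fourier coefficients such that $\inf_{n\in E}\wh\mu(n)>\delta$. Consequently $\Kct(E)\le\sqrt{2(1-1/r)}<\sqrt2$.
\end{theorem}

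For the Furstenberg set, the values $\delta\ge1/2$ are left open in \cite[Sec.~6.2]{BG}. A variant of our proof reaches $\delta=1/2$.

\begin{theorem}\label{th:end}
If $r\ge2$, there is a measure $\mu\in\Pc$ with nonnegative Fourier coefficients such that $\wh\mu(n)\ge1/r$ for every $n\in E$. In particular, one can have $\wh\mu(2^k3^{k'})\ge1/2$ for all $k,k'\ge0$.
\end{theorem}

\subsection*{Rigidity sequences}
An increasing sequence of integers $(n_k)_{k\ge0}$ is a \emph{rigidity sequence} if $\wh\mu(n_k)\to1$ for some $\mu\in\Pc$; see \cite{BDLR,EG} for the dynamical meaning of this notion. In \cite{BG}, Theorem \ref{th:main} is deduced from the criterion below, which extends a result of Adams \cite{A} and of Fayad and Thouvenot \cite{FT}. We do not use this criterion, but our method proves it in a few lines.

\begin{theorem}[{\cite[Th.~2.3]{BG}}]\label{th:rig}
Let $(n_k)_{k\ge0}$ be a strictly increasing sequence of integers for which $C=\{\lambda\in\T\,;\,\lambda^{n_k}\to1\}$ is dense in $\T$. For every $\eta>0$, some $\mu\in\Pc$ satisfies both $\wh\mu(n_k)\to1$ and $\sup_k|1-\wh\mu(n_k)|<\eta$.
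\end{theorem}

\subsection*{Earlier proofs and related constructions}
Badea and Grivaux prove Theorem \ref{th:rig} by a double induction modelled on \cite{FT}, splitting the atoms of a discrete measure one at a time. They then cut $E$ into $r$ pieces according to the largest exponent, apply the criterion to each piece, and average. Badea, Grivaux and Matheron \cite{BGM} later recovered the criterion by Baire category methods and Mazur's theorem.

The closest constructions use series. Maucourant \cite[Lemma 4.2]{M} considered the $2r$ numbers $\sum_jp_i^{-N^{2j}}$ and $\sum_jp_i^{-N^{2j+1}}$, with $N$ large. He showed that every large $n\in E$ multiplies one of them close to an integer: the early terms become integers and the late ones stay small. Liu \cite[Lemma 3.1]{Liu}, working on non-recurrence, uses random series of this kind, and his estimate also leads to a counterexample to (C4). He chooses denominators and cut-off points recursively, splits each piece of $E$ into two families of alternating blocks, and builds a measure for each family.

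We keep the choice of the largest exponent and the final averaging from \cite{BG}, and the treatment of early and late terms from \cite{M}. Series with independent, rarely nonzero digits are not new either: they go back at least to the study of sequences with $n_k\mid n_{k+1}$ in \cite{BDLR} and \cite[Prop.~3.9]{EG}.

The simplification comes from the weights $\eps/j$. Multiplication by $n\in E$ essentially sees only the digits whose positions lie between $k$ and a fixed multiple of $k$, where $k$ is the largest exponent of $n$. The sum of $\eps/j$ over such a window is $O(\eps)$ \emph{wherever the window lies}, while the full sum diverges, which rules out atoms. So one explicit measure per generator is enough. There is no recursion, no sequence of scales, no splitting into blocks, and no separate treatment of small $n$.

\subsection*{Organization of the paper}
Section \ref{sec:main} contains the whole proof of Theorem \ref{th:main}. Sections \ref{sec:rig} and \ref{sec:end} adapt it to prove Theorems \ref{th:rig} and \ref{th:end}. None of the proofs relies on the works cited above.

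\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Replacing a generator equal to $1$ by $2$ can only enlarge $E$, so we assume that $p_i\ge2$ for all $i$. Put $P=p_1\cdots p_r$, and fix $0<\eps<1/(4P)$. Let $\xi_1,\xi_2,\dots$ be independent random variables with values in $\{0,1\}$ and $\PP(\xi_j=1)=\eps/j$. For $p\ge2$, define
\[
\nu_p=\text{the law of }\ \e\Bigl(\sum_{j\ge1}\xi_j\,p^{-j}\Bigr),
\qquad\text{and set}\qquad
\mu=\frac1r\sum_{i=1}^r\nu_{p_i}*\ti\nu_{p_i}.
\]

Any given sequence of digits has probability at most $\prod_{j\ge1}(1-\eps/j)=0$, and a point of $\R/\Z$ has at most two expansions in base $p$. Hence each $\nu_p$ is continuous, and so is $\mu$.

Since $|1-zw|\le|1-z|+|1-w|$ for $z,w\in\T$, we have
\[
\Bigl|1-\e\Bigl(n\sum_{j\ge1}\xi_j\,p^{-j}\Bigr)\Bigr|\le\sum_{j\ge1}\xi_j\,|1-\e(np^{-j})|
\qquad(n\in\Z).
\]
Taking expectations gives
\begin{equation}\label{eq:basic}
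|1-\wh\nu_p(n)|\le\sum_{j\ge1}\frac{\eps}{j}\,|1-\e(np^{-j})|.
\end{equation}

Let $n=p_1^{k_1}\cdots p_r^{k_r}$, let $k=k_i$ be the largest exponent, and take $p=p_i$. Then $p^k$ divides $n$, so the terms with $j\le k$ in \eqref{eq:basic} vanish. Also $n\le P^k\le2^{Pk}$, so $|1-\e(np^{-j})|\le\min(2,\,2\pi\,2^{Pk-j})$. Therefore
\[
|1-\wh\nu_p(n)|\le\frac{\eps}{k+1}\Bigl(2Pk+2\pi\sum_{j>Pk}2^{Pk-j}\Bigr)
=\eps\,\frac{2Pk+2\pi}{k+1}\le4P\eps .
\]
It follows that $\wh\mu(n)\ge\frac1r|\wh\nu_p(n)|^2\ge\frac1r(1-4P\eps)^2$ for every $n\in E$. This bound exceeds $\delta$ when $\eps$ is small, and \eqref{eq:kaz} then gives the estimate on $\Kct(E)$. \qed

\section{Proof of Theorem \ref{th:rig}}\label{sec:rig}

Fix $0<\eps<\min(\eta/3,1/2)$, and let $(\xi_j)_{j\ge1}$ be as in Section \ref{sec:main}. We replace the numbers $p^{-j}$ by numbers $x_j$ adapted to the sequence $(n_k)$.

Start with $x_0=1$ and $N_0=0$. Given $x_{j-1}$ and $N_{j-1}$, use the density of $C$ to choose $x_j\in(0,x_{j-1}/3)$ with $\e(x_j)\in C$, so small that
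\begin{equation}\label{eq:small}
|1-\e(n_kx_j)|\le2^{-j}
\end{equation}
for all $k<N_{j-1}$. As $\e(x_j)\in C$, we can then choose an integer $N_j>N_{j-1}$ such that \eqref{eq:small} also holds for all $k\ge N_j$.

Let $\mu$ be the law of $\e(\sum_{j\ge1}\xi_jx_j)$. Since $\sum_{i>j}x_i<x_j$ for every $j\ge0$, distinct sequences of digits give distinct sums in $[0,1)$. Each sequence has probability zero, so $\mu$ is continuous.

For $k\ge0$, let $m(k)$ be the index $m\ge1$ such that $N_{m-1}\le k<N_m$. Then \eqref{eq:small} holds for every $j\ne m(k)$, and the argument for \eqref{eq:basic} gives
\[
|1-\wh\mu(n_k)|\le\frac{2\eps}{m(k)}+\eps\sum_{j\ge1}\min\bigl(2^{-j},\,|1-\e(n_kx_j)|\bigr)\le3\eps<\eta .
\]
As $k\to+\infty$, we have $m(k)\to+\infty$, and the series tends to $0$ by dominated convergence. Thus $\wh\mu(n_k)\to1$. \qed

\section{The constant $1/r$ and the Furstenberg set}\label{sec:end}

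To reach the endpoint, we use all $r$ terms of the average defining $\mu$, and not only the one attached to the largest exponent.

\begin{proof}[Proof of Theorem \ref{th:end}]
Assume again that $p_i\ge2$ for all $i$. Put $P=p_1\cdots p_r$, $q=\max_ip_i$ and $a=3\log_2q$. Define $\nu_p$ and $\mu$ as in Section \ref{sec:main}, but with
\[
\PP(\xi_j=1)=\theta_j=\frac1{4(a+j)}.
\]
These measures are continuous for the same reason as before, since $\theta_j\le1/2$ and $\sum_j\theta_j=+\infty$. By independence and the identity $|1-\theta+\theta\,\e(t)|^2=1-4\theta(1-\theta)\sin^2(\pi t)$,
\[
|\wh\nu_p(n)|^2=\prod_{j\ge1}|1-\theta_j+\theta_j\,\e(np^{-j})|^2
\ge\prod_{j\ge1}\Bigl(1-\frac{\sin^2(\pi np^{-j})}{a+j}\Bigr).
\]

Suppose that $n\ge1$ is divisible by $p^k$, and let $l$ be the least integer with $p^l\ge2n$. Thus $k<l\le2+\log_pn$. In the last product, the factors with $j\le k$ equal $1$. Those with $k<j\le l$ contribute at least
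\[
\prod_{k<j\le l}\Bigl(1-\frac1{a+j}\Bigr)=\frac{a+k}{a+l}.
\]
Those with $j>l$ contribute at least $1-1/(a+l+1)$, because
\[
\sum_{j>l}\sin^2(\pi np^{-j})\le\frac{\pi^2}4\sum_{m\ge1}4^{-m}=\frac{\pi^2}{12}<1 .
\]
Altogether,
\[
|\wh\nu_p(n)|^2\ge\frac{a+k}{a+l+1}\ge\frac{(a+k)\log p}{(a+3)\log p+\log n}.
\]

Now let $n=p_1^{k_1}\cdots p_r^{k_r}$, and apply this bound to each pair $(p_i,k_i)$. Since $\sum_ik_i\log p_i=\log n$, we obtain
\[
r\,\wh\mu(n)=\sum_{i=1}^r|\wh\nu_{p_i}(n)|^2\ge\frac{a\log P+\log n}{(a+3)\log q+\log n}.
\]
As $r\ge2$, we have $P\ge2q$, so that $a\log P\ge a\log q+a\log2=(a+3)\log q$. Hence $r\,\wh\mu(n)\ge1$.
\end{proof}

Theorem \ref{th:end} does not improve the bound $\Kct(F)\le1$ of \cite{BG}. We have not settled the remaining part of the problem raised there.

\begin{question}
Is there a measure $\mu\in\Pc$ such that $\inf_{k,k'\ge0}\Re e\,\wh\mu(2^k3^{k'})>1/2$?
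\end{question}

\end{document}
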